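\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Nanopositioning of a single NV center beyond the resolution of the manipulator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A diamond nanocrystal can be placed to within a few nanometers, but the position of the NV center inside it remains uncertain by about the crystal size. We show theoretically how to position the center itself, with a lateral accuracy $\epsilon$ that is limited neither by the crystal size nor by the random scatter $\delta$ of the manipulator. The target is the field-free line of two on-chip circuits, and after every move the NV spin is used to decide whether the crystal may stay. We prove explicit bounds on the error probability and the cost. For illustrative parameters they guarantee 0.25~nm with a manipulator that scatters by 2~nm. We also find the smallest possible number of spin readouts. It grows as $\epsilon^{-2}L\ln L$ with $L=\ln(\delta/\epsilon)$, and the procedure attains it including the prefactor.
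\end{abstract}

\maketitle

The coupling of an emitter to a plasmonic gap, or of a spin to a nearby spin, can change strongly over a nanometer. To assemble such systems one has to control the position of an atomic defect, although only its much larger host can be seen and touched.

For the nitrogen-vacancy (NV) center, van der Sar \emph{et al.}~\cite{Sar09} picked up and positioned a host nanocrystal inside a scanning electron microscope (SEM). They reached an accuracy of a few nanometers, set by the imaging resolution, and showed that the optical and spin properties survive. Pick-and-place methods have since been used to couple color centers to cavities~\cite{Sar11,Wolters10,Schell11} and to adjust their orientation~\cite{Rogers19,Lettner24}.

These methods control the crystal. Rogers \emph{et al.}~\cite{Rogers19} estimate that the emitter is then uncertain by about 40~nm, mainly because of the crystal size, and suggest feedback and super-resolution imaging as remedies. In bulk diamond, the spin of a fixed NV center has been used to measure its position in the field of a wire~\cite{Arai15,Barbosa20}, recently with a resolution of 0.28~nm in one dimension~\cite{Lei26}. Measuring a position does not set it, however, since each corrective move adds a new error.

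Here, we give a procedure that places the NV center within any lateral distance $\epsilon$ of a target, using a manipulator with a fixed random error. It requires no knowledge of the azimuth of the NV axis, and the height of the center does not shift the target. We also prove that, to leading order, no procedure needs fewer spin readouts. The results are theorems about the model stated below. No experiment or simulation is reported.

First, we describe the model and the procedure, and bound its error and cost at finite $\epsilon$. Then we derive the cost as $\epsilon\to0$. Finally, we prove the matching lower bound and extend it to arbitrary quantum control of the spin.

Several ingredients are borrowed. Field zeros serve as position references in MINFLUX microscopy~\cite{Balzarotti17} and magnetic particle imaging~\cite{Weizenecker08}. Early stopping is due to Wald~\cite{Wald45} and adaptive choice of the measurement to Chernoff~\cite{Chernoff59}. Our threshold estimate is a standard stitching argument~\cite{Howard21}, and iterated logarithms in lower bounds go back to Farrell~\cite{Farrell64} (see also Ref.~\cite{Chen15}). The closest statistical problem is the search among infinitely many bandit arms. Placement in a plane resembles its borderline case, for which the upper and lower bounds of Ref.~\cite{Carpentier15} differ by logarithmic factors.

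The setup is a nanomanipulator with optical and microwave access to a chip that carries two buried circuits. A quarter turn $Q$ about a vertical line, the target, maps the first circuit onto itself with the current reversed. Four equal loops of alternating sense at the corners of a square are an example. The field obeys $\mathbf B(Q\mathbf x)=-Q\mathbf B(\mathbf x)$, so it vanishes on the target at every height. Its gradient tensor is symmetric and anticommutes with $Q$. To first order in the lateral position $\mathbf r=(x,y)$, and in suitable horizontal axes, the field is therefore $\mathbf B=G(x,-y,0)$. (Burying is needed because a planar circuit has $G=0$ in its own plane.) The second circuit is a copy turned by $45^\circ$, with field $\mathbf B'=G(y,x,0)$. The projections on the NV axis $\mathbf n$ satisfy
\begin{equation}
\mathbf n\cdot\mathbf B+i\,\mathbf n\cdot\mathbf B'=G\,(n_x+in_y)(x+iy).
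\end{equation}
We neglect higher orders, which vanish on the target and are smaller by the ratio of $|\mathbf r|$ to the distance to the wires.

The spin is probed by an echo of duration $t_e$. The circuits carry fractions $\mathbf u=(u_1,u_2)$ of the nominal current, with $|\mathbf u|\le1$, reversed at the refocusing pulse. The acquired phase is $\mathbf u\cdot\mathbf w$, where
\begin{equation}
\mathbf w=kR\,\mathbf r,\qquad k=\gamma t_e|G|\sin\vartheta .
\end{equation}
Here $\gamma$ is the gyromagnetic ratio, $\vartheta$ is the tilt of the NV axis from the vertical, and $R$ is a rotation set by its unknown azimuth. Thus $\omega=|\mathbf w|=k|\mathbf r|$ measures the distance to the target whatever the azimuth. We assume that the crystal slides on one facet, so that $k>0$ is constant. A readout returns an independent sign $\pm1$ with mean
\begin{equation}
v\sin(\varphi+\mathbf u\cdot\mathbf w),\qquad 0<v<1,
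\label{eq:readout}
\end{equation}
where $\varphi$ is the phase of the last pulse. With weak fluorescence, one toggles that phase at random by $\pi$ and labels each detected photon by the toggle, so that one readout is one photon. We take $v$ and $k$ as calibrated.

Each move, including the first deposition, leaves the center at rest at
\begin{equation}
\mathbf r=\mathbf r_a+\delta\,\boldsymbol\xi .
\label{eq:move}
\end{equation}
The scatter $\boldsymbol\xi$ is a standard Gaussian vector in the plane. It is independent of the past, of the aim $\mathbf r_a$ and of the new azimuth, and only the spin gives information about it. The aim may depend on the past in any way. We assume that one can aim with $\langle|\mathbf r_a|^2\rangle\le\delta_a^2$, given the past. Put $b=k\epsilon$. Given the past, the density $\rho$ of $k\mathbf r$ then satisfies
\begin{equation}
\begin{aligned}
\rho&\le\rho_+=1/(2\pi k^2\delta^2)&&\text{everywhere},\\
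\rho&\ge\rho_-=\rho_+e^{-(\delta_a+\epsilon)^2/2\delta^2}&&\text{for }\omega\le b,
\end{aligned}
\label{eq:rho}
\end{equation}
where the second line follows from Jensen's inequality. If the place of the center in the crystal is unknown, one can add a Gaussian dither as wide as the crystal. This gives Eq.~(\ref{eq:move}) again, with $\delta$ and $\delta_a$ of the order of the crystal size.

A procedure may choose its settings, its moves and its end from all earlier data and from random numbers. It fails unless it ends with $|\mathbf r|\le\epsilon$. Let $N_{\min}$ be the infimum of the mean number of readouts over procedures that fail with probability at most $\alpha\in(0,1)$. We will prove that, for $\epsilon\to0$ with all other parameters fixed,
\begin{equation}
N_{\min}=[1-\alpha+o(1)]\,\frac{4L\ln L}{(vk\epsilon)^2},\qquad L=\ln\frac{\delta}{\epsilon}.
\label{eq:main}
\end{equation}
Measuring a position once to accuracy $\epsilon$ already takes of order $(vk\epsilon)^{-2}$ readouts. Setting it thus costs only a logarithmic factor more. Measuring every trial placement to that accuracy would cost of order $\epsilon^{-4}$.

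The procedure has integer parameters $M\ge2$ and $\nu\ge0$, and real parameters $h\ge1$ and $\lambda\ge2$. We write
\begin{gather*}
\sigma=1/(v\sqrt M),\quad H=2h+4,\quad \Delta_0=\sigma\sqrt H,\\
b_1=\sin b-\lambda\sigma,\qquad b_0=\sin b-2\lambda\sigma,
\end{gather*}
and require $b\le0.3$, $\Delta_0\le1/4$ and $b_0>0$. After each move the spin is tested in at most $M$ rounds. Round $m$ consists of three parts:

(i) Two readouts with $\varphi=0$ and $\mathbf u=(1,0)$, $(0,1)$. Their running sums form a vector $\mathbf S_m$.

(ii) One readout with $\varphi=\pi/2$ and a uniformly random unit vector $\mathbf u$, with running sum $Z_m$. This guards against phase wrapping.

(iii) $\nu$ readouts with $\varphi=0$ and $\mathbf u$ the unit vector along $\mathbf S_{m-1}$ (any unit vector if $\mathbf S_{m-1}=0$), with running sum $W_m$. These are steered toward the estimated error.

The placement is rejected as soon as one of the inequalities
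\begin{equation}
\begin{aligned}
|\mathbf S_m|&>vbm+\sqrt{2hm},\\
Z_m&<0.975\,vm-\sqrt{2hm},\\
W_m&>\nu vbm+\sqrt{2h\nu m}
\end{aligned}
\label{eq:rules}
\end{equation}
holds. It is accepted if it survives all $M$ rounds and $|\mathbf S_M|\le vb_1M$. If it is not accepted, the crystal is moved and the test starts afresh.

We claim that the failure probability, the number of moves $K$ and the number of readouts $N$ obey
\begin{equation}
P_{\rm fail}\le\frac{P_{\rm b}}{P_{\rm g}},\quad
\langle K\rangle\le\frac1{P_{\rm g}},\quad
\langle N\rangle\le\frac{(3+\nu)C}{P_{\rm g}},
\label{eq:finite}
\end{equation}
whenever $P_{\rm g}>0$, where
\begin{align*}
P_{\rm g}&=\pi b_0^2\rho_-(1-q-q'),\\
q&=\big(\lceil\pi\sqrt h\,\rceil+2\big)\big\lceil\tfrac14\sqrt h\ln M\big\rceil e^{2-h},\\
q'&=\tfrac12\lambda^2e^{1-\lambda^2/2},\\
P_{\rm b}&=2\pi\rho_+e^{-\lambda^2/2}\,\frac{2\sigma}{\lambda}\Big(b+\frac{2\sigma}{\lambda}\Big)+e^{-1/(32\sigma^2)},\\
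C&=\frac H{v^2}\Big\{4+9\rho_+\Big[\frac12\Big(1+\frac b{\Delta_0}\Big)^2+\frac b{\Delta_0}+\ln\frac1{\Delta_0}\Big]\Big\}.
\end{align*}
It suffices to show that, given the past, each move is accepted with probability at least $P_{\rm g}$, is wrongly accepted with probability at most $P_{\rm b}$, and takes at most $C$ rounds on average. Indeed, at most one move is accepted, so summing over moves gives $P_{\rm g}\langle K\rangle\le1$, and the other two bounds follow.

The mean step of $\mathbf S_m$ is $\boldsymbol\mu=v(\sin w_1,\sin w_2)$. It satisfies $|\boldsymbol\mu|\le v\omega$, and concavity of the sine gives $|\boldsymbol\mu|\ge v\sin\omega$ for $\omega\le\pi/2$. The mean step of $Z_m$ is $vJ_0(\omega)$, where the Bessel function obeys $J_0\ge0.975$ for $\omega\le0.3$ and $J_0\le0.475$ for $\omega\ge\pi/2$.

We use two standard facts~\cite{Howard21}. A sign minus its mean has moment generating function at most $e^{\theta^2/2}$ (Hoeffding's lemma). If the steps of a martingale $X_m$ with $X_0=0$ obey this bound conditionally, then $P(X_m\ge c)\le e^{-c^2/2m}$, and $X_m$ ever reaches the line $c_1+c_2m$ with probability at most $e^{-2c_1c_2}$, for $c,c_1,c_2>0$ (Ville's inequality).

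We start with $P_{\rm g}$. Let $\zeta=h^{-1/2}$. On a block $|\ln(m/m_0)|\le2\zeta$ we have
\[
\sqrt m\ge\frac{\sqrt{m_0}+m/\sqrt{m_0}}{2\cosh\zeta}.
\]
Hence $X_m$ exceeds $\sqrt{2(h-1)m}$ in that block with probability at most $e^{-(h-1)/\cosh^2\zeta}\le e^{2-h}$. The range $1\le m\le M$ is covered by $\lceil\frac14\sqrt h\ln M\rceil$ blocks. For $\omega\le b$, the first rule in Eq.~(\ref{eq:rules}) requires $|\mathbf S_m-m\boldsymbol\mu|>\sqrt{2hm}$. The projection of this vector on one of $\lceil\pi\sqrt h\,\rceil$ equally spaced directions then exceeds $\sqrt{2(h-1)m}$. The other two rules require such a crossing by the centered versions of $-Z_m$ and $W_m/\sqrt\nu$. So a rule is triggered with probability at most $q$.

For $\omega\le b_0$, the final check fails only if the vector $\mathbf Y=(\mathbf S_M-M\boldsymbol\mu)/\sqrt M$ has $|\mathbf Y|>\lambda$. Averaging $\langle e^{\mathbf g\cdot\mathbf Y}\rangle\le e^{|\mathbf g|^2/2}$ over a Gaussian $\mathbf g$ gives $\langle e^{\theta|\mathbf Y|^2/2}\rangle\le1/(1-\theta)$ for $0<\theta<1$. With $\theta=1-2/\lambda^2$, Markov's inequality gives $P(|\mathbf Y|>\lambda)\le q'$. Integrating over the disk $\omega\le b_0$ yields $P_{\rm g}$.

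For $P_{\rm b}$, let $b<\omega\le\pi/2$. By concavity, $\sin\omega-b_1\ge\lambda\sigma+(\omega-b)/2$. Projecting $\mathbf S_M$ on $\boldsymbol\mu$ bounds the acceptance probability by
\[
e^{-(\sin\omega-b_1)^2/2\sigma^2}\le e^{-\lambda^2/2-\lambda(\omega-b)/2\sigma}.
\]
Its integral against $2\pi\rho_+\omega\,d\omega$ is at most the first term of $P_{\rm b}$. For $\omega>\pi/2$, acceptance requires $Z_M$ to exceed its mean by $vM/2-\sqrt{2hM}\ge\sqrt M/(4\sigma)$, which gives the second term.

For $C$, let $\tau\le M$ be the number of rounds, and let $\bar\tau$ be its mean at fixed $\mathbf w$. Define $\Delta=0.84\,\omega-b$ for $\omega\le1$, and $\Delta=1/2$ for $\omega>1$. Consider $\mathbf S_m\cdot\boldsymbol\mu/|\boldsymbol\mu|-vbm$ if $\omega\le\pi/2$, and $0.975\,vm-Z_m$ otherwise. This quantity has mean step at least $v\Delta$ and steps at most 2, and it stays below $\sqrt{2hm}$ before the last round. Optional stopping and Jensen's inequality give $v\Delta\bar\tau\le\sqrt{2h\bar\tau}+2$. For $\Delta>0$ we insert $\sqrt{2h\bar\tau}\le v\Delta\bar\tau/2+h/(v\Delta)$ and find
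\begin{equation}
\bar\tau\le H/(v\Delta)^2 .
\label{eq:tau}
\end{equation}
The region $\omega>1$ thus contributes at most $4H/v^2$. For $\omega\le1$ the weight is at most $9\rho_+(\Delta+b)\,d\Delta$. Using $\bar\tau\le M=H/(v\Delta_0)^2$ for $\Delta<\Delta_0$, and Eq.~(\ref{eq:tau}) otherwise, we obtain $C$. This proves Eq.~(\ref{eq:finite}).

The proof used only the two density bounds in Eq.~(\ref{eq:rho}), so it also covers non-Gaussian scatter that obeys such bounds. It likewise covers a crystal that rolls and changes $k$ within known positive limits, if $b$ is defined with the smallest $k$ and $\rho_\pm$ are adjusted. Acceptance also certifies spin coherence. If the handling reduces the contrast below $0.475\,v$, the estimate for $Z_M$ shows that a placement is accepted with probability at most $e^{-1/(32\sigma^2)}$.

As an illustration, take $\delta=\delta_a=2$~nm, $v=0.1$ and $k=0.4$~nm$^{-1}$. This $k$ corresponds to $t_e\approx2.1~\mu$s, $\vartheta=54.7^\circ$ and a gradient of 13.5~G/$\mu$m, the value reached with a single wire in Ref.~\cite{Lei26}. For $\epsilon=0.25$~nm choose $M=4\times10^6$, $h=10$, $\lambda=3$ and $\nu=0$. Then $q<0.053$, $q'<0.136$, $P_{\rm g}>1.64\times10^{-3}$, $P_{\rm b}<6\times10^{-6}$ and $C<1.21\times10^5$. The center ends within 0.25~nm of the target with probability above 99.6\%. On average this takes at most 610 moves and $2.3\times10^8$ readouts, or less than seven hours of counting at $10^4$ photons per second.

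Next, we derive the upper bound in Eq.~(\ref{eq:main}). As $\epsilon\to0$, choose
\begin{gather*}
h=\ln L+2\ln\ln L,\quad \eta=h^{-1/4},\quad \nu=\lceil1/\eta\rceil,\\
\lambda=\sqrt h,\qquad M=\lceil(h/vb)^2\rceil .
\end{gather*}
Since $\ln M=O(L)$, we have $q,q'\to0$, $b_0/b\to1$ and $P_{\rm b}/P_{\rm g}\to0$. The density $\rho$ is a mixture of Gaussians, so $|\nabla\rho|\le\rho_+/(k\delta)$. As $\rho(0)\ge\rho_-$, it equals $\rho(0)[1+O(\eta)]$ for $\omega\le\eta$. Each move is therefore accepted with probability at least $[1-o(1)]\pi b^2\rho(0)$.

The cost is dominated by $b/\eta\le\omega\le\eta$, where the steered readouts take over. Call round $m+1$ well steered if $m\ge1$ and $|\mathbf S_m-m\boldsymbol\mu|\le vm\eta\omega/2$. Since $|\boldsymbol\mu/v-\mathbf w|\le\omega^3/6$, this implies $|\mathbf S_m/(vm)-\mathbf w|\le\eta\omega$. Then $\mathbf u\cdot\mathbf w\ge\omega\sqrt{1-\eta^2}$, and so $\sin(\mathbf u\cdot\mathbf w)\ge(1-\eta)\omega$ for small $\eta$. In all other rounds this sine is at least $-\omega$. The mean number of such rounds is at most
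\[
1+\sum_{m\ge1}4e^{-m(v\eta\omega)^2/16}\le\frac{65}{(v\eta\omega)^2}.
\]
Optional stopping applied to $W_m/\nu-vbm$, whose steps are at most 1, now gives
\[
(1-2\eta)\,v\omega\bar\tau\le\sqrt{2h\bar\tau/\nu}+\frac{131}{v\eta^2\omega}.
\]
Solving as for Eq.~(\ref{eq:tau}), and using $\nu/\eta^2=O(\eta h)$, we find
\begin{equation}
(3+\nu)\bar\tau\le[1+O(\eta)]\,\frac{2h}{(v\omega)^2}.
\end{equation}

Integrated against $2\pi\rho(0)\,\omega\,d\omega$, this contributes at most $[1+o(1)]4\pi\rho(0)hL/v^2$ readouts per move. The region $\omega<b/\eta$ contributes $O(h^{11/4})$, because $\tau\le M$. The region $\omega>\eta$ contributes $O(h^{7/4})$ by Eq.~(\ref{eq:tau}). Both are negligible. For every past, the mean cost of a move is thus at most $[1+o(1)]4hL/(vb)^2$ times its acceptance probability. These probabilities sum to one over the moves. Giving up at the outset with probability $\alpha-P_{\rm b}/P_{\rm g}$ supplies the factor $1-\alpha$ and proves the upper bound.

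By Eq.~(\ref{eq:finite}), the same procedure makes at most $[1-\alpha+o(1)](2\delta^2/\epsilon^2)e^{\delta_a^2/2\delta^2}$ moves on average. Any procedure needs at least $(1-\alpha)2\delta^2/\epsilon^2$, since a move lands within $\epsilon$ with probability at most $\epsilon^2/2\delta^2$. The number of moves is therefore optimal up to a constant factor, which tends to one for accurate aim.

Finally, we prove the lower bound, for arbitrary aims. From here on $\eta\in(0,1/4)$ is a fixed small number, and $\mathbf x$, $\mathbf y$ are vectors in the plane. Let $f_{\mathbf y}$ be the distribution of one readout when $\mathbf r=\mathbf y$. We need only two properties, valid for every setting:
\begin{align}
f_{\mathbf y+\mathbf x}f_{\mathbf y-\mathbf x}&\ge f_{\mathbf y}^2\,e^{-\kappa_1|\mathbf x|^2},\label{eq:A}\\
\big\langle(f_{\mathbf y+\mathbf x}/f_{\mathbf y})^{1+\eta}\big\rangle_{\mathbf y}&\le e^{\eta(1+\eta)^2\kappa|\mathbf x|^2/2}.\label{eq:B}
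\end{align}
The second is needed only for sufficiently small $|\mathbf x|$.

For Eq.~(\ref{eq:readout}), $f=(1\pm v\sin\Phi)/2$ and $\partial_\Phi^2\ln f\ge-2v/(1-v)^2$. This gives Eq.~(\ref{eq:A}) with $\kappa_1=2vk^2/(1-v)^2$. A displacement $\mathbf x$ shifts $\Phi$ by some $d$ with $|d|\le k|\mathbf x|$. The likelihood ratio is then $1+O(d)$, with mean 1 and variance
\[
\frac{v^2[\sin(\Phi+d)-\sin\Phi]^2}{1-v^2\sin^2\Phi}\le v^2d^2[1+O(|d|)].
\]
A second-order Taylor expansion of the power gives Eq.~(\ref{eq:B}) with $\kappa=v^2k^2$.

Consider one move, and condition on the past, the aim and the azimuth. The position then has a Gaussian density $p$ of width $\delta$. Let $\tau$ now denote the number of readouts spent on this placement, and let $D$ be its mean. After $\tau$ we pad the record with readouts at $\mathbf u=0$. We have $p(\mathbf y+\mathbf x)p(\mathbf y-\mathbf x)=p(\mathbf y)^2e^{-|\mathbf x|^2/\delta^2}$. Apply Eq.~(\ref{eq:A}) and the inequality of arithmetic and geometric means to each record. For any function $F\ge0$ of the record up to readout $m$, this gives
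\begin{multline}
\frac12\sum_\pm p(\mathbf y\pm\mathbf x)\langle F\rangle_{\mathbf y\pm\mathbf x}\\
\ge p(\mathbf y)\,e^{-(\delta^{-2}+\kappa_1m)|\mathbf x|^2/2}\langle F\rangle_{\mathbf y}.
\label{eq:pair}
\end{multline}

Quick acceptance is rarely correct. Let $m_*=\lfloor1/(\kappa\epsilon^2L)\rfloor$, and let $E$ be the event of acceptance with $\tau\le m_*$. Take $F$ to be its indicator, and integrate Eq.~(\ref{eq:pair}) over all $\mathbf x$ and over $|\mathbf y|\le\epsilon$. The result is
\begin{equation}
P(E,\,|\mathbf r|\le\epsilon)\le\frac12\Big(\frac{\epsilon^2}{\delta^2}+\frac{\kappa_1}{\kappa L}\Big)P(E).
\label{eq:early}
\end{equation}
Summed over all moves, quick acceptances therefore contribute only $O(1/L)$ to the probability of success.

A rule that lets a good placement survive beyond $m_*$, on the other hand, spends many readouts on bad ones. With $\beta_*=P_{\mathbf y}(\tau>m_*)$, we show that
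\begin{equation}
D\ge[1-o(1)]\,\frac{4\pi}{\kappa}\,p(\mathbf y)\,\beta_*L\ln L,
\label{eq:key}
\end{equation}
uniformly in $\mathbf y$, the aim and the rule. Write $|\mathbf x|=\delta e^{-t}$ with $\eta L\le t\le(1-\eta)L$, and define
\[
m_1(t)=\Big\lfloor\frac{\eta}{\kappa_1|\mathbf x|^2}\Big\rfloor,\qquad
m_2(t)=\Big\lfloor\frac{2(1-4\eta)\ln L}{\kappa|\mathbf x|^2}\Big\rfloor .
\]
For large $L$ we have $m_1\le m_2\le m_*$, and $m_2(t)=m_1(t+t_0)$ with $t_0=O(\ln\ln L)$. The function $\beta(t)=P_{\mathbf y}(\tau>m_1(t))$ is nonincreasing, and it is at least $\beta_*$ in this range. At $m=m_1$, the exponential in Eq.~(\ref{eq:pair}) is at least $1-\eta$.

We use
\[
D=\frac12\sum_\pm\int d^2x\;p(\mathbf y\pm\mathbf x)\langle\tau\rangle_{\mathbf y\pm\mathbf x},
\]
where $d^2x$ becomes $2\pi|\mathbf x|^2dt$ after the angular integration, together with $\langle\tau\rangle\ge(m+1)P(\tau>m)$. Taking $m=m_1$ and $F$ the indicator of $\tau>m_1$ gives
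\begin{equation}
D\ge\frac{2\pi\eta(1-\eta)}{\kappa_1}\,p(\mathbf y)\int_{\eta L}^{2\eta L}\beta(t)\,dt .
\end{equation}
If $\beta(2\eta L)\ge\beta_*\ln^2L$, this already proves Eq.~(\ref{eq:key}) for large $L$. We may therefore assume $\beta(2\eta L)<\beta_*\ln^2L$.

Condition on a record up to $m_1$ with $\tau>m_1$. Let $\Lambda$ be the likelihood ratio of $\mathbf y\pm\mathbf x$ to $\mathbf y$ for the readouts $m_1+1,\dots,m_2$. Iterating Eq.~(\ref{eq:B}), and using $(1+\eta)^2(1-4\eta)\le1-2\eta$, we get
\[
\langle\Lambda^\eta\rangle_{\mathbf y\pm\mathbf x}=\langle\Lambda^{1+\eta}\rangle_{\mathbf y}\le L^{\eta(1-2\eta)}.
\]
By Markov's inequality, $P_{\mathbf y\pm\mathbf x}(\Lambda>L^{1-\eta})\le L^{-\eta^2}$. For either sign, the conditional probability of $\tau>m_2$ is therefore at least
\[
F=\max\big\{0,\;1-L^{-\eta^2}-L^{1-\eta}P_{\mathbf y}(\tau\le m_2\,|\,\text{record})\big\}.
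\]
Set $F=0$ on records with $\tau\le m_1$. Then
\[
\langle F\rangle_{\mathbf y}\ge(1-L^{-\eta^2})\beta(t)-L^{1-\eta}[\beta(t)-\beta(t+t_0)].
\]

Now integrate over $2\eta L\le t\le(1-\eta)L$. The first term gives at least $(1-L^{-\eta^2})(1-3\eta)L\beta_*$. The difference in the second term telescopes, and its integral is at most $t_0\beta(2\eta L)\le t_0\beta_*\ln^2L$. Even after multiplication by $L^{1-\eta}$ this is $o(L)\beta_*$. Using Eq.~(\ref{eq:pair}) at $m_1$ and $\langle\tau\rangle\ge(m_2+1)P(\tau>m_2)$, we obtain
\[
D\ge(1-\eta)(1-4\eta)[1-3\eta-o(1)]\,\frac{4\pi}{\kappa}\,p(\mathbf y)\beta_*L\ln L .
\]
Since $\eta$ is arbitrary, Eq.~(\ref{eq:key}) follows.

Averaging Eq.~(\ref{eq:key}) over the disk $|\mathbf y|\le\epsilon$ gives
\begin{equation}
D\ge[1-o(1)]\,\frac{4L\ln L}{\kappa\epsilon^2}\,P(|\mathbf r|\le\epsilon,\ \tau>m_*).
\end{equation}
By Eq.~(\ref{eq:early}), the probabilities on the right, weighted by the chance that each move is made, sum to at least $1-\alpha-O(1/L)$. This completes the proof of Eq.~(\ref{eq:main}).

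The same scaling holds for any quantum control of a spin that couples to the field along its axis and suffers white dephasing noise with coherence time $T_2$. We use the classical-simulation idea of Ref.~\cite{Demkowicz12}. Put $g=\gamma|G|\sin\vartheta$. In a time step $dt$ with constant currents, the spin is rotated about its axis by a Gaussian angle with mean $g\,\mathbf u\cdot R\mathbf r\,dt$ and variance $2\,dt/T_2$. An observer who is told these angles can simulate any pulses, ancilla operations and measurements applied between the steps. The Gaussian distributions obey Eqs.~(\ref{eq:A}) and (\ref{eq:B}) with $\kappa=\kappa_1=g^2T_2\,dt/2$. The mean sensing time therefore satisfies
\begin{equation}
\langle T\rangle\ge[1-\alpha-o(1)]\,\frac{8L\ln L}{g^2T_2\,\epsilon^2},
\end{equation}
uniformly in $dt$. With ideal readout, no dead time and $t_e=T_2/2$, we have $v=e^{-1/2}$ and $k=gT_2/2$. Our procedure then reaches this quantum limit within a factor $e\approx2.72$.

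These guarantees concern the lateral distance to the field-free line. The height and dipole orientation of the center are not controlled, and the overlay of the line with a device depends on lithography. The model also assumes a continuous distribution of resting positions, which must fail at the atomic scale. The corrections to Eq.~(\ref{eq:main}) decay slowly, so Eq.~(\ref{eq:finite}) is the bound to use at practical accuracies.

In summary, we have shown that an imprecise manipulator, combined with a sequential test on the NV spin, can position the center itself more accurately than either the crystal size or the manipulator scatter. Within the model the accuracy can be chosen freely, and the number of readouts is asymptotically the smallest possible. For the parameters considered, the guaranteed error of 0.25~nm is about an order of magnitude below the accuracy reported for the crystal in Ref.~\cite{Sar09}, and two orders below the emitter uncertainty in Ref.~\cite{Rogers19}. Realizing it remains an experimental task.

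\end{document}
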